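\documentclass[12pt]{amsart}
\usepackage{amssymb}

\title[Hard-to-Fill Spheres via Stokes' Formula]
{Hard-to-Fill Spheres in Products of Hyperbolic Spaces via Stokes' Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\heading}[1]{\par\medskip\noindent{\bf #1: }}
\newcommand{\eproof}{\hfill$\Box$\par\bigskip}
\newcommand{\Hy}{\mathbf{H}}
\newcommand{\R}{\mathbf{R}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\vol}{vol}

\begin{document}
\maketitle
\setcounter{section}{-1}

\section{Introduction}

A sphere can become much harder to fill when the filling has to avoid a
large ball. Brady and Farb \cite{BF} measured this effect by a family of
invariants $\dv_j(X)$ of a Hadamard manifold\footnote{That is, $X$ is
complete, simply connected, and of sectional curvature $\le 0$.} $X$.
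Their principal computation \cite[Theorem 4.3]{BF} is that $\dv_{k-1}$ is
exponential for a product of $k$ real hyperbolic spaces. Our aim is to
give a simpler proof of that theorem.

The idea is as follows. Draw each factor as a Poincar\'e ball, and let
$u_i$ be the first Euclidean coordinate on the $i$-th ball. The exact form
\[\omega=du_1\wedge\cdots\wedge du_k\]
has size at most $2^ke^{-R}$ at distance $R$ from the origin, in every
direction. Its integral over a large disc in a certain flat is bounded
away from zero, and by Stokes' formula every filling of the boundary of
that disc has the same integral. So a filling which avoids the ball of
radius $R$ has volume at least a constant times $e^R$.

The proof in \cite{BF} foliates the product by quasi-isometrically
embedded hyperbolic spaces, slices the filling by the leaves, and
integrates the lengths of the slices. Leuzinger \cite{Le} extended that
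method to all symmetric spaces of noncompact type, and Hindawi
\cite[Appendix A]{Hi} gave a shorter proof of Leuzinger's theorem. The
shortest earlier route that we know, and the closest to ours, is to
project the filling orthogonally onto the flat.\footnote{We recall
Hindawi's proof as being of this type, but did not have that appendix at
hand. Our comparison is with the projection argument specialized to
products, where it is simplest.} Such projections go back to Gromov
\cite[5.D]{Gr}, and Wenger \cite{We} uses them to bound divergence from
below in Hadamard spaces. On that route one has to compute how the
Jacobian of the projection decays with the distance {\em to the flat}.
Since there is no decay along the flat, one must then isolate the part of
the filling lying over a smaller disc, show that it covers this disc, and
show that it is far from the flat. The form $\omega$ decays with the
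distance {\em to the basepoint}, so these three steps disappear, and the
decay itself is just the conformal factor of the Poincar\'e metric.

The tools are classical. Bounding volume from below by a closed form is
the method of calibrations (see e.g.\ \cite{HL}). Forms like $\omega$ are
familiar in $L^p$-cohomology; see \cite[\S8]{Gr} and \cite{Pa}, and
\cite{BR} for non-vanishing in degree equal to the rank. Our contribution
is the observation that one such form gives the theorem of Brady and Farb
at once.

The paper is arranged as follows. Section \ref{def} recalls the
definitions. These call for an exponential upper bound as well, which is
not discussed in \cite{BF} and is supplied in Section \ref{cone}. The
theorem is proved in Section \ref{main}, where Euclidean factors are
allowed at no extra cost. Section \ref{symm}, which is not needed for the
theorem, shows that the same method gives Leuzinger's generalization.

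\section{Definitions}
\label{def}

We follow \cite{BF}. Fix a basepoint $x_0$ in a Hadamard manifold $X^n$.
Write $S(r)$ and $C(r)$ for the sets of points at distance exactly $r$ and
at least $r$ from $x_0$. Write $S^j$ and $B^{j}$ for the Euclidean unit
sphere and closed unit ball of dimension $j$, and $|S^j|$, $|B^j|$ for
their volumes.

If $g$ is a lipschitz map with $j$-dimensional domain, let $J_g(z)$ be the
$j$-volume of the image of a unit cube under $D_zg$. This is defined for
almost every $z$, and we set $\vol_j(g)=\int J_g$. When $j=0$ we count
points, so that every map of $S^0$ has volume $|S^0|=2$.

Let $0\le j\le n-2$, $A>0$ and $0<\rho\le1$. A lipschitz map
$f:S^j\to S(r)$ is {\em $A$-admissible} if $\vol_j(f)\le Ar^j$, and a
{\em $\rho$-admissible filling} of $f$ is a lipschitz extension
$\widehat f:B^{j+1}\to C(\rho r)$. The invariant $\dv_j(X)$ is the family
of functions
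\[\delta^j_{\rho,A}(r)=\sup_f\,\inf_{\widehat f}\,\vol_{j+1}(\widehat f),\]
with $f$ and $\widehat f$ ranging over admissible maps and fillings.

For functions of $r$, the notation $\phi\preceq\psi$ means that
$\phi(r)\le a\psi(br)+cr^s$ for some positive constants $a,b,c,s$ and all
large $r$. One writes $\dv_j(X)=exp$ if
$e^r\preceq\delta^j_{\rho,A}\preceq e^r$ whenever $\rho$ is small enough
and $A$ is large enough.

\section{Coning-Off Spheres from a Generic Point}
\label{cone}

In this section we check that divergence is at most exponential. The
argument is the averaging trick of Federer and Fleming \cite{FF}, which is
also used in \cite[Lemma 3.1]{Hi}.

\begin{prop}[an exponential filling]
\label{upper}
Let $X^n$ be a Hadamard manifold with sectional curvatures in $[-1,0]$,
and let $0\le j\le n-2$. Then
\[\delta^j_{\rho,A}(r)\le c_nAe^{(j+1)r},\qquad\text{where }
c_n=\pi^2|S^{n-2}|/|S^{n-1}|.\]
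\end{prop}

\heading{Proof}
Let $S^{n-1}$ be the unit sphere of $T_{x_0}X$. By Rauch's comparison
theorem, the diffeomorphism $E:S^{n-1}\to S(r)$, $E(v)=\exp_{x_0}(rv)$,
stretches tangent vectors by factors between $r$ and $\sinh r$. So an
$A$-admissible map has the form $E\circ h$, with $h:S^j\to S^{n-1}$
lipschitz and $\vol_j(h)\le A$. It suffices to fill $h$ in $S^{n-1}$ with
volume at most $c_nA$, and then compose with $E$.

As $j<n-1$, the image of $h$ is a compact null set, and so it misses
$\pm q$ for almost every $q\in S^{n-1}$. For such $q$ the geodesic cone
\[h_q(tz)=\exp_q\bigl(t\exp_q^{-1}h(z)\bigr),\qquad z\in S^j,\ 0\le t\le1,\]
is a lipschitz filling of $h$ in $S^{n-1}$. In polar coordinates about
$q$ the round metric is $d\theta^2+\sin^2\theta\,d\sigma^2$, and the cone
is swept out by the maps $(\theta,\sigma)\mapsto(t\theta,\sigma)$. These
stretch vectors by at most $1/\sin\theta$, and move points at speed
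$\theta\le\pi$ as $t$ varies. Since $j\le n-2$,
\[\vol_{j+1}(h_q)\le\pi\int_{S^j}
\frac{J_h(z)\,dz}{\sin^{n-2}d(q,h(z))}.\]
For any fixed $p$, polar coordinates about $p$ give
$\int_{S^{n-1}}\sin^{2-n}d(q,p)\,dq=\pi|S^{n-2}|$. Hence the average over
$q$ of the right-hand side is $c_n\vol_j(h)$, and some $h_q$ has volume at
most $c_nA$.
\eproof

\section{A Decaying Form on Products of Hyperbolic Spaces}
\label{main}

In this section we prove the theorem of Brady and Farb. We take $\Hy^m$ to
be the open unit ball of $\R^m$ with the metric $2|dx|/(1-|x|^2)$. The
value $m=1$ is allowed, and gives a copy of $\R$. A point $x$ at distance
$t$ from the origin has $|x|=\tanh(t/2)$, so a hyperbolic unit vector at
$x$ has Euclidean length
\begin{equation}
\label{factor}
\frac{1-|x|^2}{2}=\frac1{1+\cosh t}\le2e^{-t}.
\end{equation}

\begin{theorem}[flat spheres are hard to fill]
\label{thm}
Let $X^n=\Hy^{m_1}\times\cdots\times\Hy^{m_k}$, where each $m_i\ge1$ and
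some $m_i>1$. Then $\dv_{k-1}(X)=exp$. More precisely, for all
$0<\rho\le1$, $A\ge|S^{k-1}|$ and $r\ge1$,
\[6^{-k}|B^k|\,e^{\rho r}\;\le\;\delta^{k-1}_{\rho,A}(r)\;\le\;c_nAe^{kr}.\]
\end{theorem}

\heading{Examples}
The case where all $m_i>1$ is \cite[Theorem 4.3]{BF}. Taking some $m_i=1$
shows that $\dv_1(\Hy^2\times\R)$ and $\dv_2(\Hy^2\times\R^2)$ are
exponential, examples which are treated in \cite[\S2]{BF} by a separate
suspension argument.

\heading{Proof of Theorem \ref{thm}}
The curvatures of $X$ lie in $[-1,0]$ and $k-1\le n-2$, so the upper bound
is Proposition \ref{upper}.

For the lower bound we may assume, by homogeneity, that $x_0$ is the
origin. For $x=(x_1,\dots,x_k)\in X$, let $u_i(x)$ be the first Euclidean
coordinate of $x_i$, and let $t_i$ be the hyperbolic distance from $0$ to
$x_i$. Put $\omega=du_1\wedge\cdots\wedge du_k$, and write $\|\omega\|$
for its largest value on an orthonormal $k$-frame at $x$. By Hadamard's
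determinant inequality and (\ref{factor}),
\begin{equation}
\label{decay}
\|\omega\|\le\prod_{i=1}^k\|du_i\|\le2^ke^{-(t_1+\cdots+t_k)}
\le2^ke^{-d(x_0,x)}.
\end{equation}

The product of the first coordinate axes is a flat, parameterized
isometrically by
\[F(s)=\bigl(\tanh(s_1/2)\,e_1,\dots,\tanh(s_k/2)\,e_1\bigr),
\qquad s\in\R^k.\]
Hence $f(z)=F(rz)$ defines an $A$-admissible map $S^{k-1}\to S(r)$. Let
$\widehat f$ be any $\rho$-admissible filling of $f$. It has the same
boundary values as the flat disc $z\mapsto F(rz)$, so by Stokes' formula
(see Appendix A for the lipschitz case)
\[\int_{B^k}\widehat f^{\,*}\omega=\int_{|s|\le r}F^*\omega
=\int_{|s|\le r}\ \prod_{i=1}^k\frac{ds_i}{1+\cosh s_i}\ge3^{-k}|B^k|,\]
using $r\ge1$ and $\cosh1<2$. On the other hand $\widehat f$ takes values
in $C(\rho r)$, so (\ref{decay}) gives
\[\int_{B^k}\widehat f^{\,*}\omega\le2^ke^{-\rho r}\vol_k(\widehat f).\]
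Therefore $\vol_k(\widehat f)\ge6^{-k}|B^k|e^{\rho r}$.
\eproof

\section{Decaying Forms on Symmetric Spaces}
\label{symm}

The proof above needs only a flat, and an exponentially decaying form
$du_1\wedge\cdots\wedge du_k$ with nonzero integral over it. In this
section we write down such a form on any symmetric space of noncompact
type. The level sets of the coordinate $s$ below play the role of the
leaves in \cite{BF} and \cite{Le}, but nothing has to be proved about
their curvature or distortion.

\begin{theorem}[Leuzinger \cite{Le}]
If $X$ is a symmetric space of noncompact type and rank $k$, then
$\dv_{k-1}(X)=exp$.
\end{theorem}

\heading{Proof}
Scale the metric so that the curvatures lie in $[-1,0]$. As $\dim X>k$,
Proposition \ref{upper} gives the upper bound.

We use the Iwasawa decomposition \cite[Chapter VI]{He} in the following
standard form. The map $(\nu,H)\mapsto\nu\exp(H)x_0$ is a diffeomorphism
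$N\times\mathfrak a\to X$, where $N$ is a nilpotent group of isometries
and $\mathfrak a\cong\R^k$. In these coordinates the metric is
\begin{equation}
\label{metric}
|dH|^2+\sum_\alpha e^{-2\alpha(H)}g_\alpha,
\end{equation}
where $\alpha$ runs over the positive roots and $\sum g_\alpha$ is a
left-invariant metric on $N$, split according to the root spaces. The map
$F(H)=(1,H)$ parameterizes a flat isometrically.

Choose orthonormal coordinates $H=(s,t)\in\R^{k-1}\times\R$ with
$\partial_t$ in the open negative Weyl chamber, so that
$\alpha(\partial_t)\le-a$ for all $\alpha$ and some $a>0$. Let
$\chi:\R\to\R$ be smooth, equal to $0$ on $(-\infty,0]$ and to $1$ on
$[1,\infty)$. Let $\beta:N\to\R$ be smooth and compactly supported, with
$\beta(1)=1$. Put
\[\omega=d\chi(s_1)\wedge\cdots\wedge d\chi(s_{k-1})\wedge
d\bigl(\chi(t)\beta(\nu)\bigr).\]

On the support of $\omega$ we have $t\ge0$, while $s$ and $\nu$ stay in
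compact sets. So there
\[d(x_0,x)\le d(x_0,\nu x_0)+|H|\le t+O(1).\]
The part of the support with $t\le1$ is compact. On the rest, the first
$k-1$ factors of $\omega$ are bounded and the last is $d\beta$, which has
norm $O(e^{-at})$ by (\ref{metric}). Hence
$\|\omega\|\le Me^{-a\,d(x_0,x)}$ on all of $X$, for some constant $M$.

Now $F^*\omega=\chi'(s_1)\cdots\chi'(s_{k-1})\chi'(t)\,ds\,dt$ is
supported in the unit cube and has integral $1$. So if $r\ge\sqrt k$, then
Stokes' formula shows, as before, that every $\rho$-admissible filling of
$f(z)=F(rz)$ satisfies
\[1=\int_{B^k}\widehat f^{\,*}\omega\le Me^{-a\rho r}\vol_k(\widehat f).\]
This is the required lower bound, for all $A\ge|S^{k-1}|$.
\eproof

\section{Questions}

The equivalence relation on divergence functions ignores the rate of
exponential growth, and we have made no effort to optimize the upper bound.

\heading{Question}
In Theorem \ref{thm}, does $\frac1r\log\delta^{k-1}_{\rho,A}(r)$ tend to
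$\rho$?

\heading{Question}
Let $F$ be a flat of maximal dimension $k$ in a non-flat Hadamard manifold
with cocompact isometry group. Is there a closed, exponentially decaying
$k$-form with nonzero integral over $F$? Such a form would make
$\dv_{k-1}$ exponential; compare the question in \cite[\S1]{We}.

\section*{Appendix A}

For completeness we recall why Stokes' formula applies to lipschitz maps.
If $\omega=du_1\wedge\cdots\wedge du_k$ and $u=(u_1,\dots,u_k)$, then
$g^*\omega=\det D(u\circ g)\,dz$ for any lipschitz $g:B^k\to X$. So what
we have used is the following standard fact.

\heading{Proposition A.1}
{\em If two lipschitz maps $v,w:B^k\to\R^k$ agree on $S^{k-1}$, then
$\int_{B^k}\det Dv=\int_{B^k}\det Dw$.}

\heading{Proof}
Extend both maps by $z\mapsto v(z/|z|)$ for $|z|\ge1$, and mollify at
scale $\epsilon<1$. The resulting smooth maps agree near the sphere
$|z|=2$, so by the smooth Stokes formula their Jacobian determinants have
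equal integrals over $|z|\le2$. As $\epsilon\to0$ their derivatives
converge boundedly and almost everywhere to $Dv$ and $Dw$. Pass to the
limit, and cancel the common integral over $1\le|z|\le2$.
\eproof

\end{document}
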